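\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{df}[lm]{Definition}

\newcommand{\gt}{\mathfrak}
\newcommand{\bb}{{\boldsymbol{b}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\mK}{{\mathbb K}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mL}{{\mathbb L}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
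\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sym}{symm}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{tr.deg}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A degree bound for commutative subalgebras]
{A polynomial degree bound for commutative subalgebras of $\U(\gt q)$ of maximal transcendence degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $\mK$ be a field of characteristic zero and $\gt q$ a Lie algebra of finite dimension over $\mK$. Write
$$
\dim\gt q-\ind\gt q=2r, \qquad \bb(\gt q)=\dim\gt q-r,
$$
so that $2r$ is the generic rank of the Lie--Poisson structure on $\gt q^*$. The number $\bb(\gt q)$ bounds the transcendence degree of every Poisson-commutative subalgebra of $\cS(\gt q)$ and of every commutative subalgebra of $\U(\gt q)$. Sadetov \cite{sad} proved that the bound is attained in $\cS(\gt q)$, see also \cite{bol,int}, and Yakimova \cite[Theorem~1]{Y} proved that it is attained in $\U(\gt q)$. These theorems do not estimate the degrees of the generators, which suggests the following question:
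\begin{itemize}
\item[(Q)] {\it in which degree does $\U(\gt q)$ contain $\bb(\gt q)$ commuting algebraically independent elements?}
\end{itemize}
Our main result, Theorem~\ref{thm-main}, states that degree
$$
(\dim\gt q-\ind\gt q)^6=(2r)^6
$$
suffices for every non-Abelian $\gt q$, and that degree $5(r+1)^2$ suffices if $\gt q$ is solvable. The elements that we construct have algebraically independent symbols, so the same bounds hold in Sadetov's theorem. They depend only on $r$, and not on $\mK$, on the structure constants, or on $\dim\gt q$. The centre of $\U(\gt q)$ admits no bound of this kind. For the three-dimensional algebra with $[x,u]=u$, $[x,w]=-Nw$, and $[u,w]=0$, it is generated by $u^Nw$.

For a reductive Lie algebra, the argument shift subalgebras of Mishchenko and Fomenko \cite{mf}, lifted to the enveloping algebra by Rybnikov \cite{r:si}, are generated in degrees not exceeding those of the basic invariants. For nilpotent Lie algebras, there are the constructions of Gelfand--Kirillov \cite{GK} and Vergne \cite{ver}. Generators of degree at most two are known in special cases, for instance in $\cS(\gt q)$ for filiform $\gt q$ of dimension at most eight \cite{ooms}. We know of no earlier polynomial bound for an arbitrary $\gt q$.

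The induction in \cite{sad,Y} replaces $\gt q$, again and again, by a smaller Lie algebra over a larger field. A direct estimate multiplies the degrees at every step. We use the same kind of reduction with two additions. First, the steps are chosen along Duflo's sequence of coisotropic subalgebras \cite{duf}, and we show that the heights of these subalgebras grow only additively. Second, we prove a closed formula for the symmetrisation map after any number of steps. It allows us to clear denominators in $\cS(\gt q)$ and to pass to $\U(\gt q)$ only once, with no loss in degree.

In Section~\ref{sec-low}, we show that a general bound has to grow at least linearly in $r$. The optimal order of growth is therefore between $r$ and $r^6$; we do not determine it.

Throughout the paper $r\ge1$ and $\cS=\cS(\gt q)$.

\section{Basic facts on heights of subspaces} \label{sec-basic}

Set $\mL=\mK(\gt q^*)$ and $\gt q_\mL=\gt q\otimes\mL$, with the $\mL$-bilinear bracket. The inclusion $\gt q\subset\mL$ extends to a linear form $\gamma\in\gt q_\mL^*$, the {\it generic point} of $\gt q^*$. The form $\omega(\xi,\eta)=\gamma([\xi,\eta])$ has rank $2r$, and its maximal isotropic subspaces have dimension $\bb(\gt q)$. For a subspace $W\subset\gt q_\mL$, let $W^\perp$ be its orthogonal complement and set $\rad W=W\cap W^\perp$. For any two subspaces, we have
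\begin{equation} \label{eq-perp}
(W\cap Z^\perp)^\perp=W^\perp+Z.
\end{equation}
If $0=W_0\subset W_1\subset\ldots\subset W_s$, then $\sum_j\rad W_j$ is isotropic. If in addition $\dim W_j/W_{j-1}\le1$ for all $j$, then this sum is a maximal isotropic subspace of $W_s$. This is Vergne's construction \cite[1.12.3]{Dix}, valid for any skew-symmetric form.

Let $\mL_0\subset\mL$ be the field of homogeneous rational functions of degree zero. A subspace of $\gt q_\mL$ is {\it homogeneous} if it is defined over $\mL_0$. This property is preserved by sums, intersections, brackets, and orthogonal complements. All subspaces of $\gt q_\mL$ considered below are homogeneous. A subspace of $\gt q$ is identified with its $\mL$-span. Elements of $\gt q\otimes\cS^d$ are called {\it polynomial vectors of degree $d$}.

Let $P(W)$ be the Pl\"ucker vector of $W$, scaled so that its coordinates are coprime homogeneous polynomials. Their common degree $h(W)$ is the {\it height} of $W$, cf.~\cite{sch}. For a prime element $p\in\cS$, let $\cO_p\subset\mL$ be its local ring and set $W_p=W\cap(\gt q\otimes\cO_p)$. This is a direct summand of $\gt q\otimes\cO_p$, and $P(W)$ generates its top exterior power. If $W'\subset W$, then the element
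$$
P(W)/P(W')\in\Lambda^{\rm top}(W/W')
$$
is homogeneous of degree $h(W)-h(W')$ and generates $\Lambda^{\rm top}(W_p/W'_p)$ for every $p$. We will often use the equality $\cS=\bigcap_p\cO_p$.

\begin{lm} \label{lm-h}
{\sf (i)} $W$ is spanned by polynomial vectors of degree $h(W)$ whose non-zero coordinates are, up to sign, coordinates of $P(W)$.\\
{\sf (ii)} We have $h(W\cap V)\le h(W)$ for $V\subset\gt q$, and $h(W+W')\le h(W)+h(W')$.\\
{\sf (iii)} We have $h(W^\perp)\le h(W)+\codim W^\perp$.\\
{\sf (iv)} Let $2m=\dim(W/\rad W)$. The value of the Pfaffian of $\omega$ on $P(W)/P(\rad W)$ is a non-zero polynomial of degree $h(W)-h(\rad W)+m$. In particular, $h(\rad W)\le h(W)+m$.\\
{\sf (v)} If $W$ is spanned by polynomial vectors of degrees at most $e$, then $\rad W$ is spanned by polynomial vectors of degrees at most $(2r+1)e+r$.
\end{lm}
\begin{proof}
Contracting $P(W)$ with $\dim W-1$ coordinate functions gives {\sf (i)}. Contracting it with suitable equations of $V$ gives a non-zero multiple of $P(W\cap V)$. Every subspace of $W$ has a complement in $W$ of the form $W\cap V$, where $V\subset\gt q$ is a coordinate subspace. Taking such a complement of $W\cap W'$ finishes the proof of {\sf (ii)}.

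Let $W_1$ be such a complement of $W\cap\ker\omega$. The matrix of $\omega$ has linear entries and maps $W_1$ isomorphically onto the annihilator of $W^\perp$. A subspace and its annihilator have the same Pl\"ucker coordinates up to signs, hence {\sf (iii)}. Part {\sf (iv)} holds because $\omega$ takes values in $\cO_p$ on $W_p$.

For {\sf (v)}, choose among the given vectors a basis $w_1,\ldots,w_{2m}$ of $W$ modulo $\rad W$. As $w_0$ runs over the remaining ones, the vectors
$\sum_{i=0}^{2m}(-1)^i\Pf\big(\omega(w_k,w_l)\big)_{k,l\ne i}\,w_i$
span $\rad W$.
\end{proof}

We call $\xi\in\gt q_\mL$ {\it nilpotent} if $\ad\xi$ is nilpotent on $\gt q_\mL$. Let $\gt k\subset\gt q_\mL$ be a subalgebra with solvable radical $\gt c$. Denote by $\gt u(\gt k)$ the largest ideal of $\gt k$ that consists of nilpotent elements. It is the common kernel of the weights of $\gt c$ on $\gt q\otimes\overline\mL$. Since it contains $[\gt k,\gt c]$, the quotient $\gt k/\gt u(\gt k)$ is reductive. Both $\gt c$ and $\gt u(\gt k)$ are defined over every field of definition of $\gt k$.

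\begin{lm} \label{lm-rad}
The discriminant of the Killing form of $\gt k/\gt c$, evaluated on $P(\gt k)/P(\gt c)$, is a non-zero polynomial of degree $2h(\gt k)-2h(\gt c)$. Furthermore, $h(\gt u(\gt k))\le h(\gt c)\le h(\gt k)$.
\end{lm}
\begin{proof}
The lattice $\gt k_p/\gt c_p$ is a Lie algebra over $\cO_p$, so its Killing form takes values in $\cO_p$. This proves the first claim and shows that $h(\gt c)\le h(\gt k)$.

Set $\gt u=\gt u(\gt k)$ and write $P(\gt c)/P(\gt u)=g\,\xi_1\wedge\ldots\wedge\xi_t$, where $\xi_i\in\gt c$ have degree zero and $g\in\mL$ is homogeneous of degree $h(\gt c)-h(\gt u)$. Choose linearly independent weights $\lambda_1,\ldots,\lambda_t$ of $\gt c$. Then $x=\det(\lambda_i(\xi_j))$ is non-zero and algebraic over $\mL_0$. The values of the weights on $\gt c_p$ are eigenvalues of matrices over $\cO_p$. Hence $gx$ is integral over each $\cO_p$. Its norm from $\mL(x)$ to $\mL$ is therefore a non-zero polynomial, and its degree is $[\mL(x):\mL]\deg g$. Thus $\deg g\ge0$.
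\end{proof}

\section{On isotropic subalgebras and symmetrisation} \label{sec-red}

\subsection{Admissible pairs}
Let $\gt r\subset\gt q_\mL$ be an isotropic subspace and $\mF$ a field with $\mK\subset\mF\subset\mL$. Set
$$
\gt b=\gt r^\perp,\qquad \chi=\gamma|_{\gt r},\qquad B=\mF\cap\cS.
$$
Consider the following conditions.
\begin{itemize}
\item[(A1)] $\gt b$ is a subalgebra, $\gt r$ is an ideal of $\gt b$ consisting of nilpotent elements, and $\gt r,\gt b,\chi$ are defined over $\mF$.
\item[(A2)] $\mF$ is the fraction field of $B$. For the affine space $Y=\{\beta\in\gt q_\mF^*\mid\beta|_{\gt r}=\chi\}$, the evaluation $\mF[Y]\to\mL$ at $\gamma$ is injective.
\end{itemize}
Suppose that they hold. We use the same letter for a subspace and for its $\mF$-form. By (A2), the polynomial ring $\mF[Y]$ is identified with the localisation $\mF{\cdot}\cS\subset\mL$ of $\cS$.

Let $\cS_\chi$ and $\U_\chi$ be the quotients of the $\mF$-algebras $\cS(\gt b)$ and $\U(\gt b)$ by the elements $\xi-\chi(\xi)$ with $\xi\in\gt r$. Let $I\subset\U(\gt q_\mF)$ be the left ideal generated by the same elements. Since $\chi([\gt b,\gt r])=0$, we have $I\gt b\subset I$, and there is a symmetrisation map $\Sym\colon\cS_\chi\to\U_\chi$. Note that $\cS_\chi\subset\mF[Y]\subset\mL$ and $\U_\chi\subset\U(\gt q_\mF)/I$. Set
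$$
J(Z)=\det\nolimits_{\gt q_\mF/\gt b}\frac{e^{\ad Z}-1}{\ad Z}\qquad(Z\in\gt b).
$$
An ideal of $\gt b$ consisting of nilpotent elements acts trivially on the composition factors of $\gt q_\mF/\gt b$. Hence $J$ is a formal function on $\gt b/\gt u(\gt b)$. It acts on $\cS_\chi$ as a differential operator with constant coefficients, and we obtain an $\mF$-linear $\gt b$-equivariant bijection
$$
\theta=\Sym\circ J^{-1}\colon\ \cS_\chi\to\U_\chi.
$$

\begin{df}
The pair $(\gt r,\mF)$ is {\it admissible} if it satisfies (A1), (A2), and
\begin{itemize}
\item[(A3)] $\Sym_{\gt q}(f)\equiv\theta(f)\pmod I$ for each $f\in\cS\cap\cS_\chi$,
\end{itemize}
where $\Sym_{\gt q}\colon\cS\to\U(\gt q)$ is the usual symmetrisation map.
\end{df}

The pair $(0,\mK)$ is admissible.

\begin{lm} \label{lm-adm}
Let $(\gt r,\mF)$ be admissible.\\
{\sf (i)} If $W$ is defined over $\mF$, then the coordinates of $P(W)$ belong to $B$.\\
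{\sf (ii)} $B$ contains $\dim\gt r$ algebraically independent homogeneous elements of degrees at most $h(\gt r)+1$.\\
{\sf (iii)} If $f,g\in\cS\cap\cS_\chi$ and $[\theta(f),\theta(g)]=0$, then $[\Sym_{\gt q}(f),\Sym_{\gt q}(g)]=0$.
\end{lm}
\begin{proof}
{\sf (i)} The coordinates remain coprime in the localisation $\mF[Y]$, and their ratios lie in $\mF$. Hence the non-zero ones are units of $\mF[Y]$.

{\sf (ii)} Take the coordinates of $P(\gt r)$ together with the values of $\gamma$ on the vectors given by Lemma~\ref{lm-h}{\sf (i)}. All of them lie in $B$. The point $\gamma$ satisfies $\dim\gt r$ independent linear equations over the field that they generate. Therefore this field has transcendence degree at least $\dim\gt r$.

{\sf (iii)} The commutator lies in $I$, by (A3) and because $I\gt b\subset I$. It remains to see that $I\cap\U(\gt q)=0$. Suppose that $0\ne u\in I\cap\U(\gt q)$. For $t\in\mK^\times$, the dilation by $t$ is an automorphism of $\mL$ that preserves $\gt r$ and takes $\gamma$ to $t\gamma$. Hence $u$ lies in the left ideal $I_t\subset\U(\gt q_\mL)$ generated by all $\xi-t\gamma(\xi)$ with $\xi\in\gt r$. Take an ordered basis of $\gt q_\mL$ that ends with a basis of $\gt r$. The linear function sending each ordered monomial to its value at $t\gamma$ vanishes on $I_t$. Its value on $u$ is a polynomial in $t$ with the leading coefficient $\gr(u)(\gamma)\ne0$, a contradiction.
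\end{proof}

\subsection{Abelian ideals}
The next statement is the Abelian reduction of \cite{sad,int,Y}, supplemented by the formula (A3). The factor $J$ is of the same nature as the one in Duflo's isomorphism \cite[10.4]{Dix}. We need Good's form of the Lagrange inversion formula \cite{good}. Let $\Theta(X)$ be a formal map of a vector space to itself, with coefficients in the maximal ideal of a power series ring in auxiliary variables, and let $Z$ be the unique solution of $Z=\Theta(Z)$ over that ideal. Then, for every formal series $\psi$,
\begin{equation} \label{eq-good}
\sum_{\nu}\frac{1}{\nu!}\,\partial_X^\nu\big(\Theta(X)^\nu\psi(X)\big)\Big|_{X=0}
=\frac{\psi(Z)}{\det(1-d_Z\Theta)},
\end{equation}
where $\nu$ runs over the multi-indices.

\begin{prop} \label{prop-step}
Let $(\gt r,\mF)$ be admissible. Let $\gt r'\supset\gt r$ be an isotropic ideal of $\gt b$ that is defined over $\mF$ and consists of nilpotent elements. Let $\mF'$ be generated over $\mF$ by the values of $\gamma$ on the $\mF$-form of $\gt r'$. Then $(\gt r',\mF')$ is admissible.
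\end{prop}
\begin{proof}
Objects attached to the new pair are marked by a prime. Set $\alpha=\chi'$. The subspace $\gt b'$ is the stabiliser of $\alpha\in(\gt r')^*$ in $\gt b$, which gives (A1). Let $Y_1\subset(\gt r')^*$ be the affine space of extensions of $\chi$. Then $\alpha$ is its generic point, $\mF'=\mF(Y_1)$, and $\mF'[Y']$ is a localisation of $\mF[Y]$. Since $\gt r'$ has a basis with coordinates in $B$, the field $\mF'$ is generated by polynomials. This gives (A2). Observe also that the images of $\gt r'$ in $\U_\chi$ commute, because $[\gt r',\gt r']$ vanishes at $\gamma$ and hence on $Y$.

Write $\gt b=V\oplus\gt r'$ over $\mF$, and $\gt b'=V'\oplus\gt r'$ with $V'\subset V\otimes\mF'$. Then
$$
\cS_\chi=\cS(V)\otimes\mF[Y_1],\qquad \cS_{\chi'}=\cS(V')\subset\cS(V)\otimes\mF'.
$$
Take $f\in\cS\cap\cS_{\chi'}$. Since $\mF[Y]$ is a polynomial ring over $\cS_\chi$, we have $f\in\cS_\chi$. The series $J$ is a function on $\gt b/\gt r'$. Hence $g=J^{-1}f$ lies in $\cS_\chi\cap\cS_{\chi'}$ and equals $(J|_{\gt b'})^{-1}f$. Moreover, $J'=J|_{\gt b'}\,J_1$, where
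$$
J_1(Z)=\det\nolimits_{\gt b/\gt b'}\frac{e^{\ad Z}-1}{\ad Z}.
$$
Let $\bv$ be the class of $1$ modulo $I'$. Because $I\subset I'$, it suffices to prove that
\begin{equation} \label{eq-one}
\Sym(g)\bv=\Sym'(J_1^{-1}g)\bv .
\end{equation}

For formal $X\in V$ and $\eta\in\gt r'$, we have $e^{X+\eta}=e^X\exp\big(\frac{1-e^{-\ad X}}{\ad X}\eta\big)$ over $\U_\chi$. Denoting the action of $\gt b$ on $(\gt r')^*$ by a dot, we obtain
$$
e^{X+\eta}\bv=e^{\langle\beta(X),\eta\rangle}e^X\bv,\qquad
\beta(X)=\alpha+\tfrac1{2!}X{\cdot}\alpha+\tfrac1{3!}X{\cdot}X{\cdot}\alpha+\ldots
$$
Here $\beta(X)$ is a formal point of $Y_1$. Write $g=\sum_\nu x^\nu g_\nu$, where $x^\nu$ are the monomials in a basis of $V$ and $g_\nu\in\mF[Y_1]$. Then
\begin{equation} \label{eq-E}
\Sym(g)\bv=\sum_\nu\partial_X^\nu\big(g_\nu(\beta(X))\,e^X\bv\big)\Big|_{X=0}.
\end{equation}
Since $\beta(0)=\alpha$ is generic, the right hand side makes sense for all $g_\nu\in\mF(Y_1)$. We show that it coincides with the right hand side of \eqref{eq-one} for every $g\in\cS(V')$.

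Regard a basis $\xi_1,\ldots,\xi_s$ of $V'$ as a set of rational maps from $Y_1$ to $V$. They satisfy $\xi_i(\beta){\cdot}\beta=0$. It is enough to treat the generating series $g=c\exp(\sum t_i\xi_i)$ with $c\in\mF(Y_1)$. For it, \eqref{eq-E} becomes the left hand side of \eqref{eq-good} with
$$
\Theta(X)=\sum_i t_i\xi_i(\beta(X)),\qquad \psi(X)=c(\beta(X))\,e^X\bv.
$$
We have $\beta(X)=\alpha$ for $X\in V'$. Hence the fixed point is $Z=\sum t_i\xi_i(\alpha)$, and $d_Z\Theta$ vanishes on $V'$. Next,
$$
(X-\Theta(X)){\cdot}\beta(X)=X{\cdot}\beta(X)=e^X\alpha-\alpha.
$$
Differentiating at $X=Z$ in a direction $w\in V$ gives
$$
\big((1-d_Z\Theta)w\big){\cdot}\alpha=\Big(\frac{e^{\ad Z}-1}{\ad Z}\,w\Big){\cdot}\alpha.
$$
Thus the two operators agree on $V/V'=\gt b/\gt b'$, and $\det(1-d_Z\Theta)=J_1(Z)$. By \eqref{eq-good}, the expression \eqref{eq-E} equals $c(\alpha)J_1(Z)^{-1}e^Z\bv$. This is $\Sym'(J_1^{-1}g)\bv$.
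\end{proof}

\subsection{Central series}
Repeated use of Proposition~\ref{prop-step} leads to subalgebras of the kind studied by Vergne \cite{ver}.

\begin{lm} \label{lm-chain}
Let $(\gt r,\mF)$ be admissible and let $0=W_0\subset\ldots\subset W_s$ be $\gt b$-stable subspaces of $\gt q_\mL$, defined over $\mF$ and consisting of nilpotent elements. Suppose that $[W_s,W_j]\subset W_{j-1}$ for $j\ge1$ and that $\gt p=\sum_j\rad W_j$ contains $\gt r$. Then $(\gt p,\mF')$ is admissible for some $\mF'\supset\mF$. Moreover, $\gt a=W_s\cap\gt p^\perp$ satisfies $[\gt a,\gt a]\subset\gt p=\rad\gt a$.
\end{lm}
\begin{proof}
The subspaces $\gt a_j=(W_j\cap\gt b)+\gt r$ are ideals of $\gt b$ defined over $\mF$, and $[\gt a_s,\gt a_j]\subset\gt a_{j-1}$. We claim that
\begin{equation} \label{eq-claim}
\rad\gt a_l=\gt r\ \text{ for all }\ l<j\quad\Longrightarrow\quad[\gt a_s,\gt a_j]\subset\gt r.
\end{equation}
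This is clear for $j=1$. Suppose that $[\gt a_s,\gt a_{j-1}]\subset\gt r$. For $\xi\in\gt a_s$, $\eta\in\gt a_j$, and $\zeta\in\gt a_{j-1}$, we get
$$
\omega([\xi,\eta],\zeta)=\omega(\xi,[\eta,\zeta])-\omega(\eta,[\xi,\zeta])=0.
$$
Hence $[\xi,\eta]\in\rad\gt a_{j-1}=\gt r$, and the claim follows by induction.

Suppose that $\gt r'=\rad\gt a_j\ne\gt r$ for some $j$, and take the smallest such $j$. By \eqref{eq-claim}, the restriction of $\omega$ to $\gt a_j$ is $\chi([\,\cdot,\cdot\,])$. This form is $\gt b$-invariant and defined over $\mF$, so Proposition~\ref{prop-step} applies to $\gt r'$. By \eqref{eq-perp},
$$
\gt r'\subset\gt r+\big(W_j\cap(W_j^\perp+\gt r)\big).
$$
Since $\gt r\subset\gt p=(\gt p\cap W_j)+(\gt p\cap W_j^\perp)$ and $\rad W_j\subset\gt p$, this implies $\gt r'\subset\gt p$. We can therefore replace $\gt r$ by $\gt r'$ and start again.

After finitely many steps, $\rad\gt a_j=\gt r$ for all $j$. Since $\gt p$ is isotropic, it lies in $\gt b$. Hence $\rad W_j\subset\rad\gt a_j$ for all $j$, and $\gt r=\gt p$. The last assertion follows from \eqref{eq-claim}.
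\end{proof}

\section{The inductive argument} \label{sec-ind}

Following Duflo \cite{duf}, set
$$
\gt k_0=\gt q_\mL,\qquad \gt n_i=\gt u(\gt k_i),\qquad \gt k_{i+1}=\gt n_i+\gt n_i^\perp=(\rad\gt n_i)^\perp .
$$
Here $\gt n_0$ is the nilradical of $\gt q$. If $\gt n_i^\perp\subset\gt k_i$, then $\gt n_i^\perp$ is the stabiliser of $\gamma|_{\gt n_i}$ in $\gt k_i$. Thus $\gt k_{i+1}$ is a subalgebra of $\gt k_i$, $\gt n_i\subset\gt n_{i+1}$, and $\gt n_{i+1}^\perp\subset\gt k_{i+1}$. By induction, the sequence is well defined. Let $t$ be the first index with $\gt k_{t+1}=\gt k_t$, and set $\gt n=\gt n_t$.

\begin{lm} \label{lm-duflo}
We have $h(\gt n_i)\le r^2$ for all $i$, and $\dim(\gt n/\gt n_0)\le r$. If $\gt q$ is solvable, then $\gt n=\gt n_0$.
\end{lm}
\begin{proof}
Let $2m$ be the rank of $\omega$ on $\gt n_i$ and let $k=\codim\gt k_{i+1}$. The image of $\gt n_i$ in the symplectic space $\gt q_\mL/\ker\omega$ contains an isotropic subspace of dimension $m+k$, so $m+k\le r$. In particular, $t\le r$. By Lemmas~\ref{lm-h} and~\ref{lm-rad},
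$$
h(\gt k_{i+1})\le h(\rad\gt n_i)+k\le h(\gt n_i)+m+k\le h(\gt k_i)+r.
$$
Hence $h(\gt n_i)\le h(\gt k_i)\le r^2$.

The intersection of $\gt n$ with the solvable radical of $\gt q_\mL$ is $\gt n_0$. Thus $\gt n/\gt n_0$ embeds in the semisimple quotient of $\gt q_\mL$ as a subalgebra of $\ad$-nilpotent elements. Its dimension is at most the number of positive roots, which is half the rank of $\omega$ on a Levi subalgebra of $\gt q$.
\end{proof}

\begin{prop} \label{prop-pair}
There is an admissible pair $(\gt r,\mF)$ such that $\gt a=\gt u(\gt b)$ satisfies $[\gt a,\gt a]\subset\gt r=\rad\gt a$ and
$$
h(\gt b)\le4r^5-r^3+r^2+r.
$$
If $\gt q$ is solvable, then one can achieve $h(\gt b)\le r^2+r$.
\end{prop}
\begin{proof}
Let $\cF_0$ be the lower central series of $\gt n_0$. To obtain the chain $\cF_i$, add $\gt n_i$ to $\cF_{i-1}$. Then, as long as there are neighbours $W'\subset W$ with $[\gt n_i,W]\not\subset W'$, insert $[\gt n_i,W]+W'$ between them. By Engel's theorem, the new member differs from $W$. The result is a central series of $\gt n_i$ consisting of ideals of $\gt k_i$. Set
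$$
\gt r_i=\sum_{W\in\cF_i}\rad W,\qquad \gt b_i=\gt r_i^\perp .
$$
From $\rad\gt n_i\subset\gt r_i\subset\gt n_i$ we get $\gt n_i^\perp\subset\gt b_i\subset\gt k_{i+1}$, and thereby $\gt k_{i+1}=\gt n_i+\gt b_i$.

$\bullet$ \ We show by induction that $(\gt r_i,\mF_i)$ is admissible for a field $\mF_i$ over which all members of $\cF_i$ are defined. For $i=0$, apply Lemma~\ref{lm-chain} to $(0,\mK)$ and $\cF_0$. If the claim holds for $i$, then $\gt k_{i+1}=\gt n_i+\gt b_i$ is defined over $\mF_i$. So are $\gt n_{i+1}$ and all members of $\cF_{i+1}$. They are $\gt b_i$-stable and $\gt r_i\subset\gt r_{i+1}$, hence Lemma~\ref{lm-chain} applies again.

Take $(\gt r,\mF)=(\gt r_t,\mF_t)$. Since $\gt k_t=\gt n+\gt b$, the subspace $\gt n+\gt u(\gt b)$ is a solvable ideal of $\gt k_t$ spanned by nilpotent elements. It is therefore equal to $\gt n$, and $\gt a=\gt n\cap\gt b$. Lemma~\ref{lm-chain} gives $[\gt a,\gt a]\subset\gt r=\rad\gt a$.

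$\bullet$ \ It remains to estimate the height. Set $e=(2r-1)r^2$. Call a polynomial vector of degree at most $r^2$ lying in $\gt n$ a {\it letter}. By Lemmas~\ref{lm-h}{\sf (i)} and~\ref{lm-duflo}, each $\gt n_i$ is spanned by letters. Take $W\in\cF_t$.

If $W\supset\gt n_0$, then $W$ is spanned by $\gt n_0$ and some iterated brackets of letters. Brackets of more than $r$ letters lie in $\gt n_0$, because $\gt n/\gt n_0$ is nilpotent of dimension at most $r$. Hence $W$ is spanned by polynomial vectors of degrees at most $r^3\le e$.

Otherwise $C'\subset W\subset C$ for two neighbours $C',C$ in $\cF_0$. Then $W$ is spanned by $C'$ and some vectors
\begin{equation} \label{eq-word}
[\xi_1,[\xi_2,\ldots,[\xi_l,w]\ldots]],\qquad\text{where } w\in C\cap\gt q\text{ and the }\xi_j\text{ are letters.}
\end{equation}
We have $\gt n\subset\gt n_0+\gt n_0^\perp$. The first summand maps $C$ to $C'$. The second one preserves the form $\omega|_C$ and hence its radical. Thus $C'+\rad C$ is an $\gt n$-submodule of $C$ of codimension at most $2r$. By Engel's theorem, it contains all vectors \eqref{eq-word} with $l\ge2r$. Discard these from the spanning set of $W$ and let $W^\circ$ be the span of the rest. It is spanned by polynomial vectors of degrees at most $e$, and $W+\rad C=W^\circ+\rad C$. Taking radicals, we obtain
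$$
\rad W+\rad C=\rad W^\circ+\rad C .
$$

Now Lemma~\ref{lm-h}{\sf (v)} shows that $\gt r$ is spanned by polynomial vectors of degrees at most $(2r+1)e+r$. The subspace $\gt b$ is the orthogonal complement of at most $r$ of them. By Lemma~\ref{lm-h}{\sf (ii),(iii)},
$$
h(\gt b)\le r\big((2r+1)e+r+1\big)=4r^5-r^3+r^2+r.
$$
If $\gt q$ is solvable, then $\cF_t=\cF_0$ and the same estimate holds with $e=0$.
\end{proof}

\section{Generators of small degree} \label{sec-gen}

Fix a pair as in Proposition~\ref{prop-pair}. Let $\gt c$ be the solvable radical of $\gt b$, so that $\gt r\subset\gt a\subset\gt c\subset\gt b$. Set $H=h(\gt b)$ and $2m=\dim(\gt a/\gt r)$. By Lemmas~\ref{lm-h} and~\ref{lm-rad},
$$
h(\gt a)\le h(\gt c)\le H,\qquad h(\gt r)\le H+r.
$$
We use three denominators. The first is a non-zero coordinate $d$ of $P(\gt r)$. The second is the Pfaffian $\Pi$ of Lemma~\ref{lm-h}{\sf (iv)} for $W=\gt a$. The third is the discriminant $D$ of Lemma~\ref{lm-rad} for $\gt k=\gt b$. The form $\omega|_{\gt a}$ is defined over $\mF$, so Lemma~\ref{lm-adm}{\sf (i)} gives $d,\Pi,D\in B$. Their degrees satisfy
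\begin{equation} \label{eq-den}
\deg(d\Pi)\le H+r,\qquad \deg D\le2H.
\end{equation}

\subsection{Invariants of the Heisenberg ideal}
Let $\gamma_0\in Y(\mF)$ be the point that vanishes on the coordinate complement of $\gt r$ corresponding to $d$. By Cramer's rule, the coordinates of $d\gamma_0$ are homogeneous polynomials of degree $\deg d+1$.

Let $\gt e\subset\U_\chi$ be the Lie algebra spanned by $1$ and the image of $\gt b$. We regard it also as a subspace of $\cS_\chi$. Set
$$
\gt v=\{w-\gamma_0(w)\mid w\in\gt a\}\subset\gt e,\qquad
\gt l=\{\xi\in\gt e\mid[\xi,\gt v]\subset\gt v\}.
$$
Then $\gt v\oplus\mF$ is a Heisenberg ideal, possibly with $\gt v=0$, and $\gt e=\gt l\oplus\gt v$. The algebra $\gt l$ is a central extension of the reductive algebra $\gt b/\gt a$. Hence $\gt l=\gt s\oplus\gt z$ is a sum of two ideals, where $\gt s\cong\gt b/\gt c$ is semisimple, $\gt z/\mF\cong\gt c/\gt a$, and $[\gt z,\gt z]\subset\mF$. The bracket of $\gt z$ defines a skew-symmetric form $\sigma$ on $\gt c/\gt a$ over $\mF$.

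Over $\mL$, choose $v\in\gt a$ such that $\omega(v,w)=\gamma(w)-\gamma_0(w)$ for all $w\in\gt a$. It is unique modulo $\gt r$ and can be taken homogeneous of degree zero. For $\xi\in\gt b$, set
\begin{equation} \label{eq-hat}
\hat\xi=\gamma(e^{-\ad v}\xi)=\gamma(\xi)-\gamma([v,\xi])+\tfrac12\gamma([v,[v,\xi]]).
\end{equation}
This does not depend on the choice of $v$. With $\hat1=1$, it defines an $\mF$-linear map $\gt e\to\cS_\chi$ that vanishes on $\gt v$. If $\xi\in\gt l$ and $\{x_i,y_i\}$ is a symplectic basis of $\gt v$, then
$$
\hat\xi=\xi+\tfrac12\sum_i\big([\xi,x_i]y_i-[\xi,y_i]x_i\big).
$$
We use the standard properties of these elements, see \cite[Section~1.2 and Corollary~12]{Y}:
\begin{itemize}
\item the $\gt a$-invariants of $\cS_\chi$ form a polynomial ring in the $\hat\xi$, where $\xi$ runs over a basis of $\gt l$ modulo $\mF$, and $\cS_\chi$ is the tensor product of this ring with $\cS(\gt v)$;
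\item the map $\xi\mapsto\Sym(\hat\xi)$ identifies the centraliser of $\gt a$ in $\U_\chi$ with the quotient of $\U(\gt l)$ in which the central element $1\in\gt l$ equals the unit.
\end{itemize}
In particular, we have embeddings $\cS(\gt s)\subset\cS_\chi$ and $\U(\gt s)\subset\U_\chi$, whose images commute with $\gt a$. Identify $\gt s^*$ with $\gt s$ by the Killing form $\kappa$. The first embedding is then the evaluation at the point $y\in\gt s_\mL$ given by $\kappa(y,s)=\hat s$ for $s\in\gt s$.

For $\xi\in\gt b$, choose $\xi^\flat\in(\xi+\gt a)\cap\gt a^\perp$. It is unique modulo $\gt r$. If the image of $\xi$ lies in $\gt l$, then one can take $\xi^\flat=e^{-\ad v}\xi$. Therefore
\begin{equation} \label{eq-dirac}
\omega(\xi^\flat,\eta)=\omega(\xi^\flat,\eta^\flat)=\kappa(y,[\xi_{\gt s},\eta_{\gt s}])+\sigma(\xi_{\gt c},\eta_{\gt c})
\end{equation}
for all $\xi,\eta\in\gt b$, where the subscripts denote the components in $\gt b/\gt a=\gt s\oplus\gt c/\gt a$. Let $\tau$ be the dimension of a maximal $\sigma$-isotropic subspace of $\gt c/\gt a$. The space $\gt b/\gt r$ is the orthogonal sum of $\gt a/\gt r$ and $\gt a^\perp/\gt r$, and $y$ is generic over $\mF$. Hence \eqref{eq-dirac} yields
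\begin{equation} \label{eq-count}
\bb(\gt q)=\dim\gt r+m+\tau+\bb(\gt s),\qquad \dim\gt s-\rk\gt s\le2r.
\end{equation}

\begin{lm} \label{lm-poles}
{\sf (i)} If $\xi\in\gt b$ is a polynomial vector, then $(d\Pi)^2\hat\xi$ is a homogeneous polynomial of degree $2\deg(d\Pi)+\deg\xi+1$.\\
{\sf (ii)} The element $y\in\gt b/\gt c$ is homogeneous of degree one, and $D^2\Pi\,y\in\gt b_p/\gt c_p$ for every $p$.
\end{lm}
\begin{proof}
In a basis of $\gt a_p/\gt r_p$, the inverse of the matrix of $\omega$ has entries in $\Pi^{-1}\cO_p$. Hence, for a given $p$, we can choose $v$ with $d\Pi\,v\in\gt a_p$. Now {\sf (i)} follows from \eqref{eq-hat}. For the same reason, if $\xi\in\gt b_p$, then we can choose $\xi^\flat$ with $\Pi\,\xi^\flat\in\gt b_p$.

Let $\{\xi_i\}\subset\gt b$ represent a basis of $\gt b/\gt c$, and let $(\kappa^{ij})$ be the inverse of the Gram matrix of $\kappa$. The Casimir element of $\kappa$ acts on $\gt s$ as the identity. Since $[\xi_j,\xi]_{\gt c}=0$, Eq.~\eqref{eq-dirac} gives
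$$
\kappa(y,\xi_{\gt s})=\sum_{i,j}\kappa^{ij}\,\omega(\xi_i^\flat,[\xi_j,\xi])\qquad(\xi\in\gt b).
$$
Taking the $\xi_i$ of degree zero shows that $y$ has degree one. Taking a basis of $\gt b_p/\gt c_p$, we have $\kappa^{ij}\in D^{-1}\cO_p$. Then $\kappa(y,\gt b_p/\gt c_p)\subset(D\Pi)^{-1}\cO_p$, and one more application of $(\kappa^{ij})$ proves {\sf (ii)}.
\end{proof}

\subsection{The semisimple part}
Set $T_k(x)=\tr(\ad x)^k$ for $x\in\gt s$. We recall the construction of \cite{r:si}; for fields of definition, see \cite[Lemma~13]{Y}. The Feigin--Frenkel centre \cite{ff} is a commutative subalgebra of $\U(t^{-1}\gt s[t^{-1}])^{\gt s}$, stable under all automorphisms of $\gt s$. It contains an element $S_k$ of degree $-k$ in $t$ whose symbol is the copy of $T_k$ in $\cS(\gt s t^{-1})$. For a split $\gt s$, we take $S_k$ defined over $\mathbb Q$ and, after averaging, invariant under all automorphisms. It is then defined for every form of $\gt s$.

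For $\mu\in\gt s$, the homomorphism $xt^{-j}\mapsto z^{-j}x+\delta_{j1}\kappa(\mu,x)$ takes $S_k$ to $\sum_l z^{l-k}u_{k,l}(\mu)$. Each $u_{k,l}\colon\gt s\to\U_{k-l}(\gt s)$ is an equivariant polynomial map, homogeneous of degree $l$. The symbol of $u_{k,l}(\mu)$ in degree $k-l$ is $\frac1{l!}\partial_\mu^lT_k$. By \cite{r:si}, the elements $u_{k,l}(\mu)$ with a fixed $\mu$ commute with each other.

By \eqref{eq-count}, $\ad x$ has at most $2r$ non-zero eigenvalues. Hence the common zeros of $T_1,\ldots,T_{2r}$ are nilpotent, and $\cS(\gt s)^{\gt s}$ is finite over the algebra generated by these polynomials. For $\mu$ in a dense open subset of $\gt s$, their differentials at $\mu$ span a space of dimension $\rk\gt s$. Such a $\mu$ is regular. At a generic point $x$, the differentials of the shifts $\partial^l_\mu T_k$ with $l<k\le2r$ span the sum of the centralisers of $x+\lambda\mu$ over generic $\lambda$, as do the differentials of the whole argument shift subalgebra. That subalgebra has transcendence degree $\bb(\gt s)$ \cite{mf,codim3}. Thus $\bb(\gt s)$ of these shifts are algebraically independent.

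By Lemmas~\ref{lm-h}{\sf (i)} and~\ref{lm-adm}{\sf (i)}, $\gt b$ is spanned by polynomial vectors of degree $H$ with coordinates in $B$. Since $\mK$ is infinite, we can fix $\mu$ in the above open subset that is the image of such a vector.

\begin{lm} \label{lm-ss}
Set $E=D^2\Pi$. For $l<k\le2r$, the element $f_{k,l}=E^{k-l}\,\theta^{-1}(u_{k,l}(\mu))$ of $\cS_\chi$ is a polynomial of degree at most $2r(5H+r+1)$. If $\partial^l_\mu T_k\ne0$, then its highest homogeneous component is $\frac1{l!}E^{k-l}(\partial_\mu^lT_k)(y)$.
\end{lm}
\begin{proof}
The map $\theta$ commutes with the action of $\gt a$ and respects the subalgebras generated by $\gt s\oplus\gt v$. Hence it restricts to an $\gt s$-equivariant map $\cS(\gt s)\to\U(\gt s)$. Filtering by the degree in $\gt s$, we see that this map preserves the standard filtrations and induces the identity on symbols. It is determined by the Lie algebra $\gt s$, the symplectic $\gt s$-module $\gt v$, and the representation of a Levi subalgebra of $\gt b$ on $\gt q_\mF/\gt b$. Over $\overline\mF$, all these data come from $\overline{\mathbb Q}$. Therefore
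$$
\theta^{-1}(u_{k,l}(\mu))=\sum_{i=0}^{k-l}\Phi_i(y,\mu),
$$
where $\Phi_i$ is an invariant polynomial on $\gt s\times\gt s$ of bidegree $(i,l)$. It is defined over $\mF$, and it has coefficients in $\overline{\mathbb Q}$ in a Chevalley basis of $\gt s\otimes\overline\mF$. The last term is $\frac1{l!}(\partial^l_\mu T_k)(y)$.

The algebra of invariants of a pair $(x_1,x_2)\in\gt s\times\gt s$ is integral over the subalgebra generated by the traces of words in $\ad x_1$ and $\ad x_2$, cf.~\cite{vin}. Indeed, if the traces of all non-empty words vanish, then $x_1,x_2$ generate a subalgebra of $\ad$-nilpotent elements. The pair then lies in the null-cone, and Hilbert's finiteness criterion applies. We use this fact over $\overline{\mathbb Q}$. It provides a monic equation for $\Phi_i$ whose $j$-th coefficient is a polynomial in the traces, has coefficients in $\overline{\mathbb Q}$, and is of bidegree $(ji,jl)$.

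Substitute $(x_1,x_2)=(Ey,\mu)$. By Lemma~\ref{lm-poles}, both elements lie in the Lie algebra $\gt b_p/\gt c_p$ for every $p$. They are homogeneous of degrees $\deg E+1$ and $H$. Hence all the traces are homogeneous polynomials of the corresponding degrees. It follows that $\Phi_i(Ey,\mu)\in\mL$ is integral over $\cS$, so it belongs to $\cS$. The same equation bounds its degree by $i(\deg E+1)+lH$. Finally,
$$
f_{k,l}=\sum_{i=0}^{k-l}E^{k-l-i}\,\Phi_i(Ey,\mu),
$$
and the $i$-th summand has degree at most $(k-l)\deg E+i+lH$. The last summand is homogeneous of exactly this degree. Since $\deg E\le5H+r$ by \eqref{eq-den}, the lemma follows.
\end{proof}

\begin{thm} \label{thm-main}
Let $\gt q$ be a non-Abelian finite-dimensional Lie algebra over a field of characteristic zero and let $2r=\dim\gt q-\ind\gt q$. Then $\U(\gt q)$ contains $\bb(\gt q)$ pairwise commuting elements of degrees at most $(2r)^6$ whose symbols are algebraically independent. If $\gt q$ is solvable, then $(2r)^6$ can be replaced by $5(r+1)^2$.
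\end{thm}
\begin{proof}
Fix a complete flag $\{V_j\}$ of subspaces of $\gt q$. We choose four families in $\cS\cap\cS_\chi$. Each time, Lemmas~\ref{lm-h}{\sf (i)} and~\ref{lm-adm}{\sf (i)} turn a bound on the height of a subspace defined over $\mF$ into a bound on the degrees of spanning vectors with coordinates in $B$.

$\bullet$ \ Take the $\dim\gt r$ elements of $B$ given by Lemma~\ref{lm-adm}{\sf (ii)}. Their degrees are at most $H+r+1$, and $\theta$ maps them to scalars.

$\bullet$ \ The subspaces $\rad(\gt a\cap V_j)$ are defined over $\mF$ and have heights at most $H+r$. Their sum is a maximal isotropic subspace of $\gt a$. Choose from their spanning vectors a basis $w_1,\ldots,w_m$ of this sum modulo $\gt r$, and take the polynomials $\gamma(w_i)$. Their degrees are at most $H+r+1$. Since $J$ is a function on $\gt b/\gt a$, the map $\theta$ takes them to the commuting elements $w_i\in\U_\chi$.

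$\bullet$ \ Set $\gt c_j=\gt a+(\gt c\cap V_j)$. By \eqref{eq-dirac}, the preimage in $\gt c_j$ of the kernel of $\sigma$ on $\gt c_j/\gt a$ is $\gt a+\rad\gt c_j$. It is defined over $\mF$ and has height at most $3H+r$. Choose from the spanning vectors of these preimages a basis $z_1,\ldots,z_\tau$ of a maximal $\sigma$-isotropic subspace of $\gt c/\gt a$. Take the polynomials $(d\Pi)^2\hat z_i$. By Lemma~\ref{lm-poles} and \eqref{eq-den}, their degrees are at most $5H+3r+1$. Since $\hat z_i-z_i$ is a polynomial in $\gt a$, we have $\theta(\hat z_i)\in\Sym(\hat z_i)+\mF$. These elements commute with $\gt a$, with $\U(\gt s)$, and with each other.

$\bullet$ \ Take $\bb(\gt s)$ of the polynomials $f_{k,l}$ of Lemma~\ref{lm-ss}, corresponding to algebraically independent shifts. Their images under $\theta$ are commuting elements of $\U(\gt s)$, and they commute with $\gt a$.

By \eqref{eq-count}, we have chosen $\bb(\gt q)$ polynomials. Their images under $\theta$ commute pairwise. By Lemma~\ref{lm-adm}{\sf (iii)}, so do their symmetrisations in $\U(\gt q)$. The symbols of the latter are the highest homogeneous components of the chosen polynomials. Those of the first family lie in $\mF$ and are algebraically independent over $\mK$. The others are algebraically independent over $\mF$, by the tensor product decomposition of $\cS_\chi$. Hence all the symbols are algebraically independent over $\mK$.

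All degrees are at most $2r(5H+r+1)$. By Proposition~\ref{prop-pair}, $H\le5r^5$, so this number does not exceed $54r^6<(2r)^6$. If $\gt q$ is solvable, then $\gt s=0$ and $H\le r^2+r$. The degrees are then at most $5H+3r+1<5(r+1)^2$.
\end{proof}

\begin{rem}
For a nilpotent $\gt q$, degree $r(r+1)/2+1$ is enough. Apply Lemma~\ref{lm-chain} to a complete flag $\{W_j\}$ of ideals. Then $\gt p=\gt p^\perp$, and only the first family is needed. The partial sums $\gt p_j=\sum_{i\le j}\rad W_i$ satisfy $\gt p_j=W_j\cap\gt p_{j-1}^\perp$. Hence $h(\gt p_j^\perp)\le h(\gt p_{j-1}^\perp)+\codim\gt p_j^\perp$. Using this only at the steps where $\gt p_j^\perp$ decreases, we get $h(\gt p)\le1+2+\ldots+r$.
\end{rem}

\section{On lower bounds} \label{sec-low}

\begin{thm} \label{thm-low}
Let $\gt q=V\oplus\Lambda^2V$ be the free two-step nilpotent Lie algebra on $2r+1$ generators, so that $\dim\gt q-\ind\gt q=2r$. Among any $\bb(\gt q)$ commuting algebraically independent elements of $\U(\gt q)$, there are $r+1$ whose degrees have product at least $(r+1)!$. In particular, one of the degrees exceeds $(r+1)/3$.
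\end{thm}
\begin{proof}
We may assume that $\mK$ is algebraically closed. Let $e_1,\ldots,e_{2r+1}$ be a basis of $V$. Set $R=\cS(\Lambda^2V)$ and $\cV=R[g_0,\ldots,g_r]$, where
$$
g_j=\sum_{i=1}^{2j+1}(-1)^{i-1}\Pf\big([e_k,e_l]\big)_{k,l\le2j+1;\ k,l\ne i}\;e_i,\qquad\deg g_j=j+1.
$$
Let $\beta\in\gt q^*$ vanish on $V$ and restrict to $\sum_{i=1}^re_{2i-1}^*\wedge e_{2i}^*$ on $\Lambda^2V$. Then $d_\beta g_j=e_{2j+1}$.

First we check that $\cV$ is algebraically closed in $\cS$. The $g_j$ are linear forms in the $e_i$ with coefficients in $R$. It suffices to see that they stay linearly independent modulo each prime element of $R$. Their minor in $e_1,e_3,\ldots,e_{2r+1}$ is the product of the irreducible Pfaffians $\Pf([e_k,e_l])_{k,l\le2j}$ with $1\le j\le r$. Exchanging $e_{2j}$ and $e_{2j+1}$ preserves every $g_i$ up to sign and moves $\beta$ to a zero of the $j$-th Pfaffian. Thus the $g_i$ are independent modulo that Pfaffian as well.

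Let $\ca$ be generated by the given elements and by $\Lambda^2V$. Among the given elements, choose $a_0,\ldots,a_r$ algebraically independent over $R$. With $\bb=\bb(\gt q)$, counting monomials gives
\begin{equation} \label{eq-vol}
\dim(\ca\cap\U_j(\gt q))\ge\frac{(1+o(1))\,j^{\bb}}{\bb!\,\prod_i\deg a_i}\qquad(j\to\infty).
\end{equation}

Let $G\subset{\rm Aut}(\gt q)$ be the semi-direct product of the stabiliser in ${\rm GL}(V)$ of the flag $\langle e_1\rangle\subset\langle e_1,e_2\rangle\subset\ldots$ and the vector group ${\rm Hom}(V,\Lambda^2V)$. It is connected and solvable, it preserves $\cV$, and the orbit $G\beta$ is open in $\gt q^*$. There is a $G$-stable graded Poisson-commutative subalgebra $\ca'\subset\cS$ with the same Hilbert function as $\gr\ca$. Indeed, the graded subspaces that satisfy these conditions up to degree $j$, apart from $G$-stability, form a non-empty projective $G$-variety. It has fixed points by Borel's theorem. The images of the fixed point sets under truncation are closed and therefore stabilise, so their inverse limit is non-empty.

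By \eqref{eq-vol}, the leading exponents of the elements of $\ca'$ span a lattice of rank at least $\bb$. Hence $\trdeg\ca'=\bb$. The differentials of the elements of $\ca'$ at $\beta$ thus span a maximal isotropic subspace of $\gt q$, stable under $G_\beta$. The group $G_\beta$ contains the upper triangular subgroup of each ${\rm SL}(\langle e_{2i-1},e_{2i}\rangle)$. The only maximal isotropic subspace stable under all these subgroups is
$$
\Lambda^2V\oplus\langle e_1,e_3,\ldots,e_{2r+1}\rangle=d_\beta\cV.
$$
Consequently the differentials of $\ca'$ and $\cV$ span the same subspaces along the open orbit. So $\ca'$ is algebraic over $\cV$, and $\ca'\subset\cV$. The left hand side of \eqref{eq-vol} is therefore at most $(1+o(1))j^{\bb}/(\bb!\,(r+1)!)$. This gives $\prod_i\deg a_i\ge(r+1)!>((r+1)/3)^{r+1}$.
\end{proof}

Theorems~\ref{thm-main} and~\ref{thm-low} place the best bound in terms of $r$ between $(r+1)/3$ and $(2r)^6$. For solvable Lie algebras it lies between $(r+1)/3$ and $5(r+1)^2$. We have neither proved nor disproved that a bound linear in $r$ holds, even for nilpotent Lie algebras.

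\end{document}
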